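\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Qs}{\mathbf Q_{\star}}
\newcommand{\Qh}{\widehat{\mathbf Q}}
\newcommand{\pis}{\pi^{\star}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\fs}{f^{\star}}
\newcommand{\fh}{\widehat f}
\newcommand{\ds}{\delta^{\star}}
\newcommand{\rs}{\rho_{\star}}
\newcommand{\Fs}{\mathfrak F^{\star}}
\newcommand{\gh}{\widehat g}
\newcommand{\uh}{\widehat u}
\newcommand{\ah}{\widehat\alpha}
\newcommand{\bh}{\widehat\beta}
\newcommand{\bO}{\mathbf O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
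\newcommand{\Uh}{\widehat{\mathbf U}}
\newcommand{\Ch}{\widehat{\mathbf C}}
\newcommand{\Rh}{\widehat{\mathbf R}}
\newcommand{\Ah}{\widehat A}
\newcommand{\Diag}[1]{\mathrm{Diag}(#1)}
\newcommand{\cO}{\mathcal O}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathrm{tv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Short proofs for the estimation of the filtering and marginal smoothing distributions in nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Castro, Gassiat and Le Corff proved that, in a finite state space hidden Markov model, the risk of the plug-in filtering and smoothing distributions is bounded, uniformly in time, by the risk of the parameter estimators. We derive this theorem from a single one-step inequality, which applies to both the forward and the backward variables. The proof is elementary and takes about one page. It gives smaller constants, and the smoothing bound no longer involves the smallest entry of the estimated transition matrix. We also give a short proof of their second theorem, the deviation bound for nonparametric spectral estimators, for the same algorithm and under the same assumptions.
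\end{abstract}

\section{Introduction}

\subsection{Context and motivations}
In a hidden Markov model (HMM), a Markov chain $(X_j)_{j\ge1}$ is seen only through observations $(Y_j)_{j\ge 1}$. Given the chain, these are independent and $Y_j$ has density $\fs_{X_j}$. Decisions about the hidden states rest on the filtering distributions $\P(X_k=\cdot\,|Y_{1:k})$ and on the marginal smoothing distributions $\P(X_k=\cdot\,|Y_{1:n})$. In practice these are computed with estimated parameters. The same parameter error then enters at every time step, and one has to show that it does not accumulate.

This was done by De Castro, Gassiat and Le Corff \cite{DGL}. Their Theorem~2.4, which rests on their Propositions~2.1 and~2.2, bounds the filtering and smoothing risks by the risks of the estimators. Their Theorem~3.1 controls the error of a nonparametric spectral estimator, to which the first theorem can be applied. This paper gives simpler proofs of both theorems and both propositions.

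\subsection{Contribution}
\begin{enumerate}[-]
\item \emph{Posterior distributions.} In \cite{DGL}, filtering and smoothing are treated by two different telescopic decompositions. The second one is written on the path space. It uses true and estimated backward kernels, separates the errors made before and after time $k$, and relies on the forgetting of the estimated model. We strengthen the induction hypothesis instead: two vectors are called close if they stay close in total variation \emph{after any common reweighting}. This property passes through one step of the forward recursion and, by the same computation, through one step of the backward recursion. No decomposition over time, backward kernel or forgetting theorem is needed.

The ingredients have a history. Our inequality \eqref{eq:D} is the one-step Doeblin bound that underlies the classical forgetting results \cite{DMG,CMR}. Our distance is a bounded form of Hilbert's projective metric. That metric was applied to filter stability in \cite{AZ,LGO} and, under the name of dynamic range, to message errors in belief propagation in \cite{IFW}. The bounded form and its contraction are studied by Cohen and Fausti \cite{CF}. The works \cite{IFW,CF} are the closest to our argument. Our contribution is to handle this distance as a supremum over weights, which avoids Birkhoff's theorem and logarithms of the estimates, and gives directly a bound that is linear in the errors. Other routes to related bounds include Dobrushin's comparison theorem \cite{RW} and, for filters on noncompact spaces, the telescopic analysis of \cite{DG}.

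\item \emph{Spectral estimators.} The algorithm of \cite{DGL} adapts that of Anandkumar, Hsu and Kakade \cite{AHK}; see \cite{DGLa,Leh,ACG,GKN} for refinements and variants. Its analysis in \cite{DGL} uses several perturbation lemmas of \cite{AHK}, the theorems of Wedin and Bauer--Fike, and the concentration results of \cite{Pau}. We keep the moment identities and the random eigenvalue gap of \cite{AHK}. A three-line argument reduces the problem to matrices whose size is the number of states, and Gershgorin's theorem then suffices. The gap affects the error only at second order, a property of two-sided Rayleigh quotients that is analysed in \cite{HKP}. The sampling error is handled by a martingale decomposition, in the spirit of \cite{GO}. The only nonelementary result that we quote is the Azuma--Hoeffding inequality in Euclidean spaces \cite{Pin}. As in the statement of \cite[Theorem~3.1]{DGL}, the constants are left unspecified; we do not track the numerical values of \cite[Appendix~C]{DGL}.
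\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:main} contains the bound for fixed observations (Proposition~\ref{prop:main}) and the risk bound (Theorem~\ref{th:main}). The proposition is proved in Appendix~\ref{app:post}, which completes the proof of the main theorem. Section~\ref{sec:spec} deals with the spectral estimators (Theorem~\ref{th:spec}), using Appendices~\ref{app:spec} and~\ref{app:conc}. No result of \cite{DGL} is used.

\section{Main results}
\label{sec:main}

\subsection{Notations and setting}
The hidden chain takes values in $\X=\{1,\dots,K\}$, $K\ge2$, with initial law $\pis$ and transition matrix $\Qs$. The emission densities $\Fs=\{\fs_1,\dots,\fs_K\}$ are taken with respect to the Lebesgue measure on $\Y\subset\R^D$. The assumptions are those of \cite{DGL}.
\begin{itemize}
\item[{\bf[H1]}] a) $\Qs$ is invertible. \quad b) $\ds:=\min_{x,x'}\Qs(x,x')>0$.
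\item[{\bf[H2]}] $\pis$ is invariant for $\Qs$.
\end{itemize}
Under {\bf[H1]-b)} and {\bf[H2]}, the entries of $\Qs$ lie in $[\ds,1-\ds]$ and those of $\pis$ are at least $\ds$. Set
\[
\gamma:=\frac{1-\ds}{\ds}\,,\qquad \rs:=1-\frac1\gamma\,,\qquad C_\star:=4\gamma\,,\qquad
c_\star(y):=\min_{x\in\X}\sum_{x'\in\X}\Qs(x,x')\fs_{x'}(y)\,.
\]
Vectors are columns, $u\cdot v$ is the entrywise product, and $[u]:=u/\|u\|_1$ for a nonnegative vector $u\neq0$. The total variation norm $\|\cdot\|_{\tv}$ is the $\ell^1$ norm. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm and $\|\cdot\|_{\max}$ the largest absolute entry.

Given $y_{1:n}\in\Y^n$, put $g_\ell:=(\fs_x(y_\ell))_{x\in\X}$ and define the forward and backward variables by
\begin{equation}
\label{eq:fb}
\alpha_1=\pis,\quad \alpha_{\ell+1}=\Qs^\top(g_\ell\cdot\alpha_\ell)\,,\qquad\qquad
\beta_n=\one,\quad \beta_{\ell-1}=\Qs(g_\ell\cdot\beta_\ell)\,.
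\end{equation}
Then $(\alpha_k\cdot g_k\cdot\beta_k)(x)$ is the sum of $\pis(x_1)\prod_{\ell\geq2}\Qs(x_{\ell-1},x_\ell)\prod_{\ell\geq 1} g_\ell(x_\ell)$ over the paths with $x_k=x$. Hence $\|\alpha_k\cdot g_k\cdot\beta_k\|_1$ is the likelihood, for every $k$, and the marginal smoothing distribution is
\[
\phi^\star_{k|n}(\cdot,y_{1:n})=[\alpha_k\cdot g_k\cdot\beta_k]\,.
\]
The filtering distribution is the special case $\phi^\star_k=\phi^\star_{k|k}$.

\subsection{Preliminary results}
Let $\pih$ be a probability vector, $\Qh$ a transition matrix and $\fh_1,\dots,\fh_K$ nonnegative functions. (A signed density estimator is replaced by its positive part, which can only reduce its error.) A hat on any of the objects above means that it is computed with $(\pih,\Qh,\fh)$. The local errors are
\[
q:=\frac{\|\Qs-\Qh\|_{\max}}{\ds}\,,\qquad e_\ell:=\frac{\max_{x}|\fs_x(y_\ell)-\fh_x(y_\ell)|}{c_\star(y_\ell)}\,.
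\]

\begin{proposition}
\label{prop:main}
Assume {\bf[H1]-b)} and {\bf[H2]}. Let $y_{1:n}$ have positive likelihood under the true and the estimated parameters. Then, for $1\le k\le n$,
\begin{equation}
\label{eq:main}
\|\phi^\star_{k|n}(\cdot,y_{1:n})-\widehat\phi_{k|n}(\cdot,y_{1:n})\|_{\tv}
\le \frac{2\rs^{k-1}}{\ds}\|\pis-\pih\|_\infty+C_\star q+\frac{C_\star}{2}\sum_{\ell=1}^n\rs^{|k-\ell|}e_\ell\,.
\end{equation}
\end{proposition}

Each term is at most the corresponding term of \cite[Proposition~2.2]{DGL} and, when $n=k$, of \cite[Proposition~2.1]{DGL}. The positivity condition only says that the two distributions are defined.

\begin{remark}
\label{rem:conv}
The following convention defines $\widehat\phi_{k|n}$ in all cases. If $\gh_\ell=0$, use $t\one$ in its place. The output does not depend on $t>0$, so that \eqref{eq:main} is preserved by letting $t\to0$. If the estimated likelihood is still zero, output any probability vector. In that case $\pih$ or $\Qh$ has a zero entry, so that $\|\pis-\pih\|_\infty\ge\ds$ or $q\ge1$. Thus \eqref{eq:main}, with $\rs^{k-1}$ replaced by $1$, holds whenever the true likelihood is positive.
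\end{remark}

\subsection{Uniform consistency of the posterior distributions}
Let $\G$ be the $\sigma$-field generated by $Y_{1:p}$ and by any auxiliary randomness independent of the HMM. The estimators are now $\G$-measurable, and the posterior distributions are evaluated at $Y_{p+1:p+n}$.

\begin{theorem}
\label{th:main}
Assume {\bf[H1]-b)} and {\bf[H2]}. For all $1\le k\le n$, almost surely,
\begin{multline*}
\E\Big[\|\phi^\star_{k|n}(\cdot,Y_{p+1:p+n})-\widehat\phi_{k|n}(\cdot,Y_{p+1:p+n})\|_{\tv}\,\Big|\,\G\Big]\\
\le\frac{C_\star}{(\ds)^2}\Big\{\|\pis-\pih\|_2+\|\Qs-\Qh\|_F+\sum_{x\in\X}\|\fs_x-\fh_x\|_1\Big\}\,.
\end{multline*}
The same bound holds for the filtering distributions, and after relabelling the estimators by any $\G$-measurable permutation of $\X$.
\end{theorem}

Taking expectations gives both inequalities of \cite[Theorem~2.4]{DGL}. The smoothing inequality is obtained without the factors $1/\min_{x,x'}\Qh(x,x')$ that appear there.

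\begin{proof}
Condition on $\G$ and then on $X_{p+\ell-1}$. This shows that, given $\G$, the density of $Y_{p+\ell}$ is a mixture of the functions $\sum_{x'}\Qs(x,x')\fs_{x'}$, $x\in\X$. Each of them is at most $\gamma c_\star$, so that
\[
\E[e_\ell\,|\,\G]\le\gamma\sum_{x\in\X}\|\fs_x-\fh_x\|_1\,.
\]
Insert this in \eqref{eq:main}, using Remark~\ref{rem:conv}, and note that $\sum_\ell\rs^{|k-\ell|}\le2\gamma$. The three errors receive the coefficients $2/\ds$, $C_\star/\ds$ and $C_\star\gamma^2$, all of which are at most $C_\star/(\ds)^2$. Filtering is the case $n=k$, and relabelled estimators are again $\G$-measurable.
\end{proof}

\section{Nonparametric spectral estimation of HMMs}
\label{sec:spec}
In this section {\bf[H1]} is weakened to {\bf[H1']}, and an assumption on the densities is added.
\begin{itemize}
\item[{\bf[H1']}] $\Qs$ is invertible, irreducible and aperiodic.
\item[{\bf[H3]}] $\fs_1,\dots,\fs_K$ belong to $\mathrm L^2(\Y)$ and are linearly independent.
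\end{itemize}

\subsection{Description of the spectral method}
Fix a nested sequence of finite dimensional subspaces whose union is dense in $\mathrm L^2(\Y)$. Let $\Phi_M=\{\varphi_1,\dots,\varphi_M\}$ be an orthonormal basis of the one of dimension $M$, and let $\varphi:=(\varphi_1,\dots,\varphi_M)^\top$. The projection of $\fs_x$ on this subspace is $\fs_{M,x}$, and its coordinates form column $x$ of the $M\times K$ matrix $\bO$. Write $\sigma_j$ for the $j$th largest singular value.

As $M$ grows, $\bO^\top\bO$ tends to the Gram matrix of $\Fs$, which is positive definite by {\bf[H3]}. Let $4\sigma^2$ be the smallest eigenvalue of that matrix, with $\sigma>0$. Then there is $M_{\Fs}$ such that, for all $M\ge M_{\Fs}$,
\begin{equation}
\label{eq:O}
\sigma_K(\bO)\ge\sigma\qquad\text{and}\qquad\|\bO\|^2\le\sum_{x\in\X}\|\fs_x\|_2^2\,.
\end{equation}

The method uses the following moments, where $v\in\R^M$. Their expressions are obtained by conditioning on $(X_1,X_2,X_3)$.
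\begin{equation}
\label{eq:mom}
\begin{aligned}
\bL&:=\E[\varphi(Y_1)]=\bO\pis,\\
\bN&:=\E[\varphi(Y_1)\varphi(Y_2)^\top]=\bO\,\Diag{\pis}\,\Qs\bO^\top,\\
\bP&:=\E[\varphi(Y_1)\varphi(Y_3)^\top]=\bO\,\Diag{\pis}\,\Qs^2\bO^\top,\\
\bM(v)&:=\E[\langle v,\varphi(Y_2)\rangle\,\varphi(Y_1)\varphi(Y_3)^\top]=\bO\,\Diag{\pis}\,\Qs\,\Diag{\bO^\top v}\,\Qs\bO^\top.
\end{aligned}
\end{equation}
The linear map $\bM$ is identified with the tensor $\E[\varphi(Y_1)\otimes\varphi(Y_2)\otimes\varphi(Y_3)]$. Here is \cite[Algorithm~1]{DGL}, with some steps merged.
\begin{enumerate}[\bf{[Step} 1{]}]
\item Form the empirical versions $\widehat\bL,\widehat\bN,\widehat\bP,\widehat\bM$ of \eqref{eq:mom} by averaging over $(Y_s,Y_{s+1},Y_{s+2})$, $1\le s\le p$.
\item Let the columns of $\Uh$ be $K$ orthonormal leading right singular vectors of $\widehat\bP$.
\item Independently of the data, draw a uniform $K\times K$ orthogonal matrix $\Theta$, with columns $\theta_x$. For $x\in\X$, put $\Ch(x):=(\Uh^\top\widehat\bP\Uh)^{-1}\Uh^\top\widehat\bM(\Uh\theta_x)\Uh$.
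\item Find $\Rh$, with unit columns, such that $\Rh^{-1}\Ch(1)\Rh$ is diagonal. Let row $x$ of $\widehat\Lambda$ be the diagonal of $\Rh^{-1}\Ch(x)\Rh$.
\item Put $\Ah:=\Theta\widehat\Lambda$, $\widehat\bO:=\Uh\Ah$ and $\fh_{M,x}:=\sum_m\widehat\bO(m,x)\varphi_m$.
\item Put $\tilde\pi:=\Ah^{-1}\Uh^\top\widehat\bL$ and $\widetilde{\mathbf Q}:=\Diag{\tilde\pi}^{-1}\Ah^{-1}\Uh^\top\widehat\bN\Uh(\Ah^\top)^{-1}$. Let $\Qh$ be the transition matrix nearest to $\widetilde{\mathbf Q}$ in Frobenius norm, and let $\pih$ be its invariant law.
\end{enumerate}

\subsection{Variance of the spectral estimators}
With $\P_\tau$ the matrix of a permutation $\tau$ of $\X$, the error up to relabelling is
\[
\Err:=\min_{\tau}\Big\{\max_{x\in\X}\|\fs_{M,x}-\fh_{M,\tau(x)}\|_2\ \vee\ \|\pis-\P_\tau\pih\|_2\ \vee\ \|\Qs-\P_\tau\Qh\P_\tau^\top\|\Big\}\,.
\]
We set $\Err=+\infty$ if some step of the algorithm cannot be carried out. The dimension enters the bounds only through
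\[
\eta_3=\eta_3(\Phi_M):=\sup_{y,y'\in\Y^3}\|\varphi(y_1)\otimes\varphi(y_2)\otimes\varphi(y_3)-\varphi(y'_1)\otimes\varphi(y'_2)\otimes\varphi(y'_3)\|_F\,.
\]

\begin{theorem}
\label{th:spec}
Assume {\bf[H1']}, {\bf[H2]} and {\bf[H3]}. There are constants $C$ and $N$, depending only on $(\Qs,\Fs)$, such that the following holds for all $M\ge M_{\Fs}$. If $u>0$, $\delta\in(0,1)$ and $p\ge N\eta_3^2u/\delta^2$, then with probability at least $1-\delta-2e^{-u}$,
\[
\Err\le\frac C\delta\,\eta_3\sqrt{\frac up}\,.
\]
Moreover, $\E[\Err\wedge1]\le C\eta_3/\sqrt p$ for all $p\ge1$.
\end{theorem}

The first assertion implies \cite[Theorem~3.1]{DGL}. That statement has confidence level $1-2\delta-4e^{-u}$, and additional factors $-\log\delta$ in the sample size and $\sqrt{-\log\delta}$ in the error. It is void unless $\delta<1/2$, and then these factors are bounded away from zero.

\begin{proof}
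Let $\eps$ be the Euclidean norm of the array $(\widehat\bL-\bL,\widehat\bN-\bN,\widehat\bP-\bP,\widehat\bM-\bM)$. Put
\begin{equation}
\label{eq:gap}
A:=\Uh^\top\bO\,,\qquad\Lambda:=\Theta^\top A\,,\qquad\Delta:=1\wedge\min_{i\ne j}|\Lambda(1,i)-\Lambda(1,j)|\,.
\end{equation}
From now on, $\cO(t)$ denotes a quantity whose norm is at most $t$ times a constant depending only on $(\Qs,\Fs)$. The appendices provide such constants $c\in(0,1)$, $C_1>0$ and $C_2\ge1$, with the following properties.
\begin{enumerate}[(a)]
\item If $\eps<c\Delta$, then $\Err=\cO(\eps+\eps^2/\Delta^2)$ (Lemma~\ref{lem:pert}).
\item On $\{\eps\le c\}$, $\P(\Delta\le t\,|\,Y_{1:p+2})\le C_2t$ for all $t\ge0$ (Lemma~\ref{lem:gap}).
\item $\P(\eps>C_1\eta_3\sqrt{u/p})\le2e^{-u}$ for all $u>0$ (Lemma~\ref{lem:conc}).
\end{enumerate}
Take $s=C_1\eta_3\sqrt{u/p}$, $t=\delta/C_2$ and $N=(C_1C_2/c)^2$, so that $s\le ct\le c$. By (b) and (c), the event $\{\eps\le s,\ \Delta>t\}$ has probability at least $1-\delta-2e^{-u}$. On this event, (a) gives $\Err=\cO(s+s^2/t^2)=\cO(s/t)$, which is the first assertion.

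For the second, let $Z:=1\wedge(\eps/\Delta)^2$, with $Z=1$ if $\Delta=0$. Either (a) applies or $Z\ge c^2$, and in both cases $\Err\wedge1=\cO(\eps+Z)$. On $\{\eps>c\}$ we have $Z\le\eps/c$. On $\{\eps\le c\}$, (b) gives
\[
\E[Z\,|\,Y_{1:p+2}]\le\int_0^1\P(\Delta\le\eps/\sqrt z\,|\,Y_{1:p+2})\,\mathrm dz\le2C_2\eps\,.
\]
Hence $\E[\Err\wedge1]=\cO(\E[\eps])$, and $\E[\eps]=\cO(\eta_3/\sqrt p)$ by (c).
\end{proof}

\begin{corollary}
\label{cor:rate}
Assume {\bf[H1]}--{\bf[H3]}, and that $\Y$ has finite measure $|\Y|$. Use the spectral estimators built from $Y_{1:p+2}$, relabelled by a permutation that attains the minimum in $\Err$. Take positive parts of the densities, and use fixed default parameters if the algorithm fails. There is a constant $C'$, depending only on $(\Qs,\Fs,|\Y|)$, such that for all $M\ge M_{\Fs}$ and $1\le k\le n$,
\[
\E\big[\|(\phi^\star_{k|n}-\widehat\phi_{k|n})(\cdot,Y_{p+3:p+n+2})\|_{\tv}\big]\le C'\Big(\frac{\eta_3(\Phi_M)}{\sqrt p}+\sum_{x\in\X}\|\fs_x-\fs_{M,x}\|_2\Big)\,.
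\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $\G=\sigma(Y_{1:p+2},\Theta)$, and use $\|\cdot\|_1\le|\Y|^{1/2}\|\cdot\|_2$. The conditional risk is also at most $2$, so it is bounded by a constant times $(\Err\wedge1)+\sum_x\|\fs_x-\fs_{M,x}\|_2$. Theorem~\ref{th:spec} concludes the proof.
\end{proof}

\begin{remark}
Corollaries~2.5 and~3.2 of \cite{DGL} state expectation bounds with an additional factor $\sqrt{\log p}$. The first has the supremum over $k$ inside the expectation, and the second does not truncate the error. We do not claim those two forms. Corollary~\ref{cor:rate} is uniform in time in the sense of \cite[Theorem~2.4]{DGL}.
\end{remark}

\appendix

\section{Control of the filtering and smoothing errors: proof of Proposition~\ref{prop:main}}
\label{app:post}
Since both likelihoods are positive, the vectors $\alpha_\ell$ and $\beta_\ell$ have positive entries, $c_\star(y_\ell)>0$, and $\ah_\ell\cdot\gh_\ell\cdot\bh_\ell\ne0$ for every $\ell$. So all the vectors normalized below are nonzero.

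\subsection*{Three inequalities}
Let $u,v$ be nonnegative nonzero vectors. The identity $\|u\|_1([u]-[v])=u-v+(\|v\|_1-\|u\|_1)[v]$ gives
\begin{equation}
\label{eq:N}
\|[u]-[v]\|_1\le2\|u-v\|_1/\|u\|_1\,.
\end{equation}

Next, let $T$ be $\Qs$ or $\Qs^\top$, let $w$ have positive entries, and put $h:=T^\top w$. Then
\begin{equation}
\label{eq:D}
\|[w\cdot Tu]-[w\cdot Tv]\|_1\le\rs\|[h\cdot u]-[h\cdot v]\|_1\,.
\end{equation}
Indeed, the columns of the matrix $F(x,x'):=w(x)T(x,x')/h(x')$ sum to one, so that $[w\cdot Tu]=F[h\cdot u]$, and likewise for $v$. The matrix $F-\gamma^{-1}[w]\one^\top$ is nonnegative, its columns sum to $\rs$, and it agrees with $F$ on vectors of sum zero.

Finally, let $a=\Qs^\top u$ and $b=\Qs v$. Then $\|a\cdot g_\ell\|_1\ge c_\star(y_\ell)\|a\|_1$ and $\max b\le\gamma\min b$. Hence $\|a\cdot(g_\ell-\gh_\ell)\cdot b\|_1\le\gamma e_\ell\|a\cdot g_\ell\cdot b\|_1$ and, by \eqref{eq:N},
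\begin{equation}
\label{eq:E}
\|[a\cdot g_\ell\cdot b]-[a\cdot\gh_\ell\cdot b]\|_1\le2\gamma e_\ell\,.
\end{equation}
Every $\alpha_\ell$ is an admissible $a$ and every $\beta_\ell$ is an admissible $b$, by \eqref{eq:fb} and because $\pis=\Qs^\top\pis$ and $\one=\Qs\one$.

\subsection*{The one-step inequality}
Define
\[
d(u,v):=\sup\big\{\|[w\cdot u]-[w\cdot v]\|_1\ :\ w\in(0,\infty)^K\big\}\,.
\]
By continuity, the weight $w$ may have zero entries, provided that $w\cdot u$ and $w\cdot v$ are nonzero. (For positive vectors, $d=2\tanh(H/4)$, where $H$ is Hilbert's metric; compare \cite{CF}. We do not use this.)

Let $(T,u)$ be either $(\Qs^\top,\alpha_\ell)$ or $(\Qs,\beta_\ell)$, and let $(\widehat T,\uh)$ be its estimated version. We claim that
\begin{equation}
\label{eq:step}
d\big(T(g_\ell\cdot u),\,\widehat T(\gh_\ell\cdot\uh)\big)\le\rs\big(2\gamma e_\ell+d(u,\uh)\big)+2q\,.
\end{equation}
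Fix $w$, and put $h:=T^\top w$ and $v:=\gh_\ell\cdot\uh$. By \eqref{eq:D} and the triangle inequality,
\[
\|[w\cdot T(g_\ell\cdot u)]-[w\cdot Tv]\|_1\le\rs\|[h\cdot g_\ell\cdot u]-[h\cdot\gh_\ell\cdot u]\|_1+\rs\|[h\cdot\gh_\ell\cdot u]-[h\cdot\gh_\ell\cdot\uh]\|_1\,.
\]
The first norm on the right is at most $2\gamma e_\ell$ by \eqref{eq:E}, with $(a,b)=(u,h)$ in the forward case and $(a,b)=(h,u)$ in the backward case. The second is at most $d(u,\uh)$ by definition. Moreover $|Tv-\widehat Tv|\le q\,Tv$ entrywise, so that $\|[w\cdot Tv]-[w\cdot\widehat Tv]\|_1\le2q$ by \eqref{eq:N}. This proves \eqref{eq:step}.

\subsection*{Conclusion}
We have $d(\alpha_1,\ah_1)\le2\|\pis-\pih\|_\infty/\ds$ by \eqref{eq:N}, and $d(\beta_n,\bh_n)=0$. Iterating \eqref{eq:step} from both ends, and using $\sum_{j\ge0}\rs^j=\gamma$, we get
\begin{align*}
d(\alpha_k,\ah_k)&\le2\gamma q+2\gamma\sum_{\ell<k}\rs^{k-\ell}e_\ell+2\rs^{k-1}\|\pis-\pih\|_\infty/\ds\,,\\
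d(\beta_k,\bh_k)&\le2\gamma q+2\gamma\sum_{\ell>k}\rs^{\ell-k}e_\ell\,.
\end{align*}
In $[\alpha_k\cdot g_k\cdot\beta_k]$, replace $g_k$, then $\alpha_k$, then $\beta_k$ by their estimates. By \eqref{eq:E} and the definition of $d$,
\[
\|\phi^\star_{k|n}-\widehat\phi_{k|n}\|_{\tv}\le2\gamma e_k+d(\alpha_k,\ah_k)+d(\beta_k,\bh_k)\,,
\]
which gives \eqref{eq:main}.\qed

\section{Nonparametric spectral estimators}
\label{app:spec}
In the last two appendices, the assumptions of Theorem~\ref{th:spec} hold, $M\ge M_{\Fs}$, and $\eps,A,\Lambda,\Delta$ are as in its proof. In particular $\min_x\pis(x)>0$. The constants in $\cO(\cdot)$ never depend on $M$, $p$, $\Theta$ or the data. We use repeatedly that, for square matrices with $B^{-1}=\cO(1)$ and for $t$ below a constant, $B'=B+\cO(t)$ implies that $B'$ is invertible and $B'^{-1}=B^{-1}+\cO(t)$.

\begin{lemma}
\label{lem:pert}
There is $c\in(0,1)$, depending only on $(\Qs,\Fs)$, with the following properties. If $\eps\le c$, then $\sigma_K(A)\ge\sigma/2$. If $\eps<c\Delta$, then the algorithm is well defined and $\Err=\cO(\zeta)$, where $\zeta:=\eps+\eps^2/\Delta^2$.
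\end{lemma}

\begin{proof}
The constant $c$ is decreased finitely many times below. Note that $\eps<c\Delta$ implies $\eps<c$ and $\zeta\le2c$.

\medskip\noindent\emph{First step: reduction to dimension $K$.}
Let $\Pi:=I-\Uh\Uh^\top$. Since $\bP$ has rank at most $K$, we have $\|\widehat\bP\Pi\|=\sigma_{K+1}(\widehat\bP)\le\|\widehat\bP-\bP\|\le\eps$, where $\sigma_{K+1}=0$ if $M=K$. Thus $\|\bP\Pi\|\le2\eps$. By \eqref{eq:mom}, $\bP\Pi=(\bO\,\Diag{\pis}\,\Qs^2)(\Pi\bO)^\top$, and the first factor has a left inverse of norm $\cO(1)$ by \eqref{eq:O}. Therefore
\begin{equation}
\label{eq:sub}
\bO-\Uh A=\Pi\bO=\cO(\eps)\,.
\end{equation}
As $\Uh$ is an isometry, \eqref{eq:O} and \eqref{eq:sub} give $\sigma_K(A)\ge\sigma/2$ for $\eps\le c$. Hence $A$, $B:=A\,\Diag{\pis}\,\Qs$, $S:=\Qs A^\top$ and their inverses are all $\cO(1)$.

Let $D_x:=\Diag{A^\top\theta_x}$, whose diagonal is row $x$ of $\Lambda$. The vector $\Uh\theta_x$ has norm one, so that \eqref{eq:mom} and the Cauchy--Schwarz inequality give
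\[
\Uh^\top\widehat\bP\Uh=BS+\cO(\eps)\,,\qquad\Uh^\top\widehat\bM(\Uh\theta_x)\Uh=BD_xS+\cO(\eps)\,.
\]
It follows that $\Ch(x)$ is well defined and that
\[
S\Ch(x)S^{-1}=D_x+E_x\,,\qquad E_x=\cO(\eps)\,.
\]

\noindent\emph{Second step: the emission densities.}
Let $r=\cO(\eps)$ be the largest $\ell^1$ norm of a row of $E_1$. For small $c$ we have $r<\Delta/2$, so that the closed discs of radius $r$ centred at the points $\Lambda(1,j)$ are disjoint. By Gershgorin's theorem \cite[Theorem~6.1.1]{HJ}, disc $j$ contains exactly one eigenvalue $\lambda_j$ of $D_1+E_1$. This eigenvalue is real, because the spectrum and the disc are invariant under conjugation. Let $v$ be an associated real eigenvector with $\|v\|_\infty=1$. For $i\ne j$,
\[
(\lambda_j-\Lambda(1,i))v_i=(E_1v)_i\,,\qquad\text{whence}\qquad|v_i|\le2r/\Delta<1\,.
\]
We may thus take $v_j=1$. These eigenvectors form a matrix $I+W$ with $W=\cO(\eps/\Delta)$, and $\|W\|\le1/2$ for small $c$.

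The eigenvalues are simple, so $S\Rh$ equals $I+W$ up to the scaling and the order of its columns. Scaling does not change $\widehat\Lambda$, and reordering only relabels the outputs. We may therefore assume that $S\Rh=I+W$. Then
\[
\Rh^{-1}\Ch(x)\Rh=(I+W)^{-1}(D_x+E_x)(I+W)=D_x+(D_xW-WD_x)+\cO(\eps+\|W\|^2)\,.
\]
The commutator has zero diagonal, because $D_x$ is diagonal. Hence $\widehat\Lambda=\Lambda+\cO(\zeta)$, that is, $\Ah=A+\cO(\zeta)$. By \eqref{eq:sub}, $\widehat\bO=\bO+\cO(\zeta)$. Since $\Phi_M$ is orthonormal, $\|\fs_{M,x}-\fh_{M,x}\|_2=\cO(\zeta)$ for all $x$.

\medskip\noindent\emph{Last step: the transition matrix and its invariant law.}
By \eqref{eq:mom},
\[
\Uh^\top\widehat\bL=A\pis+\cO(\eps)\,,\qquad\Uh^\top\widehat\bN\Uh=A\,\Diag{\pis}\,\Qs A^\top+\cO(\eps)\,.
\]
As $\Ah^{-1}=A^{-1}+\cO(\zeta)$, we get $\tilde\pi=\pis+\cO(\zeta)$ and then $\widetilde{\mathbf Q}=\Qs+\cO(\zeta)$. The projection on the convex set of transition matrices is $1$-Lipschitz and fixes $\Qs$, so that $\Qh=\Qs+\cO(\zeta)$. Any invariant law $\pih$ of $\Qh$ satisfies
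\[
(I-\Qs^\top)(\pih-\pis)=(\Qh-\Qs)^\top\pih=\cO(\zeta)\,.
\]
By irreducibility, $I-\Qs^\top$ is injective on vectors of sum zero, and so $\pih=\pis+\cO(\zeta)$. For small $c$, $I-\Qh^\top$ is also injective on these vectors, so that $\pih$ is unique.
\end{proof}

\begin{lemma}
\label{lem:gap}
On $\{\eps\le c\}$, $\P(\Delta\le t\,|\,Y_{1:p+2})=\cO(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may assume that $t<1$. For $i\ne j$, we have $\Lambda(1,i)-\Lambda(1,j)=\langle\theta_1,A(\cdot,i)-A(\cdot,j)\rangle$. The second vector is a function of the data, and its norm is at least $\sigma/2$ by Lemma~\ref{lem:pert}. The first is independent of the data and uniform on the unit sphere of $\R^K$. Its coordinate in any fixed direction has a density proportional to $(1-s^2)^{(K-3)/2}$, which is bounded near $0$. So each pair $(i,j)$ contributes $\cO(t)$, and a union bound concludes the proof.
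\end{proof}

\section{Concentration inequalities}
\label{app:conc}
We use the following inequality of Pinelis \cite[Theorem~3.5]{Pin}. If $d_1,\dots,d_m$ are martingale differences in a Euclidean space of any dimension, with $\|d_t\|\le b$ almost surely, then
\begin{equation}
\label{eq:pin}
\P\big(\|d_1+\dots+d_m\|>b\sqrt{2mu}\,\big)\le2e^{-u}\qquad\text{for all }u>0\,.
\end{equation}

\begin{lemma}
\label{lem:conc}
There is $C_1$, depending only on $(\Qs,\Fs)$, such that $\P(\eps>C_1\eta_3\sqrt{u/p})\le2e^{-u}$ for all $u>0$.
\end{lemma}

\begin{proof}
We may assume that $\eta_3<\infty$. Define
\[
\Psi(y_1,y_2,y_3):=\big(\varphi(y_1),\ \varphi(y_1)\otimes\varphi(y_2),\ \varphi(y_1)\otimes\varphi(y_3),\ \varphi(y_1)\otimes\varphi(y_2)\otimes\varphi(y_3)\big)\,.
\]
The vector $\int\varphi\fs_1=\bO(\cdot,1)$ has norm at least $\sigma$, so $\|\varphi(y_0)\|_2\ge\sigma$ for some $y_0$. Fixing one or two arguments at $y_0$ in the definition of $\eta_3$ shows that the range of $\Psi$ has diameter at most $\eta:=(1+1/\sigma)^2\eta_3$. Put $\xi_s:=\Psi(Y_{s:s+2})-\E[\Psi(Y_{1:3})]$ and $\Sigma:=\sum_{s=1}^p\xi_s$. Then $\|\xi_s\|\le\eta$, $\E[\xi_s]=0$ and $\eps=\|\Sigma\|/p$.

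Let $\mathcal F_t:=\sigma(X_{1:t},Y_{1:t})$, with $\mathcal F_0$ trivial, and write $\Sigma=\sum_{t=1}^{p+2}d_t$ with $d_t:=\E[\Sigma|\mathcal F_t]-\E[\Sigma|\mathcal F_{t-1}]$. The numbers $m_j:=\max_x\|\Qs^j(x,\cdot)-\pis\|_1$ decrease geometrically, because the chain is finite, irreducible and aperiodic. For $s>t\ge1$, the Markov property gives
\[
\|\E[\xi_s|\mathcal F_t]\|=\Big\|\sum_{x\in\X}\big(\Qs^{s-t}(X_t,x)-\pis(x)\big)\E[\xi_s|X_s=x]\Big\|\le\eta\,m_{s-t}\,,
\]
and the same bound holds for $\E[\xi_s|\mathcal F_{t-1}]$ by the tower property. The terms with $s\le t-3$ do not contribute to $d_t$, and those with $t-2\le s\le t$ contribute at most $2\eta$ each. Thus $\|d_t\|\le\eta(6+2\sum_{j\ge1}m_j)=\cO(\eta_3)$. It remains to apply \eqref{eq:pin} with $m=p+2\le3p$.
\end{proof}

\end{document}
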